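\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wa}{\mathrm w}
\newcommand{\fr}{\mathrm f}
\newcommand{\eps}{\varepsilon}

\title{The Approximation Ratio of $k$-means++ with Extra Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-means++ seeding rule is often run for more than $k$ steps. Let $R_{k,\Delta}$ be the worst-case ratio, over Euclidean inputs, between the expected cost of $k+\Delta$ seeds and the optimal cost of $k$ centers. Reddy recently determined $R_{k,0}$, which equals $2H_{k-1}+2$ for $k\ge19$. For general $\Delta$, Kaplan and Naori showed that $2B\le R_{k,\Delta}\le2.619B$, where $B=B_{k,\Delta}$ is an explicit quantity with $B_{k,0}=1+H_{k-1}$. We show that the leading constant is $2$:
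\[
R_{k,\Delta}=2B+O(1/B)\qquad\text{for all }k,\Delta\ge1 .
\]
In particular, $R_{k,\Delta}=2\ln(k/\Delta)-2\ln\ln(k/\Delta)+o(1)$ as $k/\Delta\to\infty$. We also prove that $R_{k,\Delta}=2+\Theta(k/\Delta)$ for $\Delta\ge k\ge2$, and that $R_{k,\Delta}\le2B+\frac35+o(1)$ whenever $k+\Delta\to\infty$. An error term is unavoidable: in contrast with the case $\Delta=0$, for every $\Delta\ge1$ the ratio strictly exceeds $2B$ for all large $k$.
\end{abstract}

\section{Introduction}

The $k$-means objective scores a set of centers by the total squared distance from the data points to their closest centers. Starting centers are usually produced by the $k$-means++ rule of Arthur and Vassilvitskii~\cite{AV07}. It takes one uniformly random data point, and then keeps adding data points sampled in proportion to their current cost. Nothing forces the rule to stop after $k$ centers, and a constant fraction of extra centers turns its logarithmic guarantee into a constant one~\cite{ADK09,Wei16,MRS20}.

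\paragraph{The guarantee.}
Write $R_{k,\Delta}$ for the best guarantee that holds for $k+\Delta$ seeds against the optimal $k$ centers. Reddy~\cite{Red26} computed $R_{k,0}$ for every $k$. For $k\ge19$ the answer is $2H_{k-1}+2$, where $H_j$ is the $j$th harmonic number. Kaplan and Naori~\cite{KN26} identified a quantity $B_{k,\Delta}$ that extends $1+H_{k-1}$ to all $\Delta$, and proved
\begin{equation}\label{eq:KN}
2B_{k,\Delta}\le R_{k,\Delta}\le\tfrac{3+\sqrt5}2\,B_{k,\Delta}.
\end{equation}
Together these results suggest that $R_{k,\Delta}=2B_{k,\Delta}$ once $k$ is large.

\paragraph{This paper.}
We prove that this formula is correct up to an additive error that vanishes as $k/\Delta$ tends to $\infty$ or to $0$, and that is asymptotically at most $\frac35$ in between. We also prove that it fails as an identity for every $\Delta\ge1$.

\subsection{Model and main result}

Let $k,\Delta\ge1$, and let $X\subset\R^d$ consist of at least $k+\Delta$ distinct points. The cost of a point is its squared distance to the current set $C$ of centers. After the uniform first center, each \emph{draw} adds a point chosen in proportion to its cost. Let $\Phi_j$ be the total cost with $j$ centers, and let $\OPT$ be the least cost of $k$ centers in $\R^d$. Then $R_{k,\Delta}=\sup_{d,X}\E\,\Phi_{k+\Delta}/\OPT$.

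The answer is expressed through the \emph{reservoir race}, which is the equal-mass process of~\cite{KN26}. It has one reservoir of weight $\Delta$ and $n$ lights of weight $1$. Each draw picks an item in proportion to its weight. A light is removed when drawn, and the reservoir stays. If $U_{n,r}$ is the number of lights left after $r$ draws, then
\[
B_{k,\Delta}=1+\frac1\Delta\,\E\,U_{k-1,\,k-1+\Delta}.
\]
This is close to $1+W(k/(e\Delta))$, where $W$ is the Lambert function, $W(x)e^{W(x)}=x$.

\begin{theorem}[Ratio with extra centers]\label{thm:main}
There is an absolute constant $C_0$ such that the following hold for all $k,\Delta\ge1$, with $B=B_{k,\Delta}$.
\begin{enumerate}
\item[(a)] $2B\le R_{k,\Delta}\le2B+\min\{18,\ C_0/B\}$.
\item[(b)] $R_{k,\Delta}\le2+7k/\Delta$.
\item[(c)] $R_{k,\Delta}\le2B+\frac35+o(1)$ as $k+\Delta\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp asymptotics]\label{cor:asym}
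Uniformly in $\Delta\ge1$, as $k/\Delta\to\infty$,
\[
R_{k,\Delta}=2\ln\frac k\Delta-2\ln\ln\frac k\Delta+o(1).
\]
For $\Delta\ge k\ge2$ we have $R_{k,\Delta}=2+\Theta(k/\Delta)$.
\end{corollary}

\begin{theorem}[The exact formula does not extend]\label{thm:strict}
There are absolute constants $C_1,c_1>0$ such that, for all $\Delta\ge1$ and $k\ge C_1\Delta$,
\[
R_{k,\Delta}\ge2B_{k,\Delta}+\frac{c_1}{\Delta\,B_{k,\Delta}^{10}} .
\]
\end{theorem}

For fixed $\Delta\ge1$, the difference $R_{k,\Delta}-2B_{k,\Delta}$ therefore lies between two negative powers of $\ln k$. Since $B\ge1$, part~(c) improves the upper bound in~\eqref{eq:KN} for all but finitely many pairs $(k,\Delta)$; Table~\ref{tab} gives examples. We do not determine the exact asymptotic ratio when $\Delta/k$ is fixed. Our constant $C_0$ is large, and we have not tried to optimize it.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccc@{}}
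\toprule
$\Delta/k$ & $0.01$ & $0.1$ & $1$ & $100$\\
\midrule
Upper bound of~\cite{KN26} & 9.52 & 5.65 & 3.35 & 2.63\\
Theorem~\ref{thm:main} & 7.88 & 4.92 & 3.16 & 2.07\\
Lower bound $2B$ & 7.27 & 4.31 & 2.55 & 2.00\\
\bottomrule
\end{tabular}
\caption{Bounds on $R_{k,\Delta}$ as $k\to\infty$ with $\Delta/k$ fixed, rounded outward.}\label{tab}
\end{table}

\subsection{The central idea: repair on a slower clock}

A draw is \emph{fresh} if it lands in an optimal cluster that has no center yet, and \emph{wasted} otherwise. When $\Delta=0$, each wasted draw leaves one more cluster without a center. It is therefore charged the average cost $L$ of such clusters. Reddy reaches the constant $2$ by showing that an expensive first hit in a cluster is soon repaired by a second one. The charge for the repair is exactly what the cluster saved while it waited for its first hit.

With extra centers this balance breaks. Only some wasted draws are charged, so waiting saves only a fraction $\alpha$ of $L$ per avoided draw, while a later repair may cost the full $L$. We replace the harmonic clock by a slower clock $a$ read from the reservoir race, and show that $1-\alpha=O(1/a)$ in every state. We then prove a first-hit estimate with second-order slack. Giving up a fraction $\eps$ of the savings costs only $O(a\eps^2+1/a)$ times the optimum, and this absorbs the imbalance.

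\subsection{Relation to earlier work}

Charging wasted draws at the price $L$ goes back to Dasgupta~\cite{Das13}. Makarychev, Reddy and Shan~\cite{MRS20} proved the factor $5$ for a single hit, used the continuous-time form of the process, and gave a lower bound from a simplex and singletons.

From Kaplan and Naori~\cite{KN26} we take $B_{k,\Delta}$, the lower bound $2B$, and the connection with $W$. Our coefficients $a$ and $b$ are an algebraic form of their payment scheme. Their analysis does not use the decrease in the cost of a cluster after it is settled, and they suggest that doing so might improve the bound.

From Reddy~\cite[Sections 4 and 9]{Red26} we take the pairing of inside deficit with outside excess, the capped budgets of Section~\ref{sec:budget}, and the clipping of the excess in Section~\ref{sec:few}. The two-point cluster in Section~\ref{sec:lower} is a variant of the core and outlier of~\cite{MRS20,Red26}. The new steps are the coupling of repair with the reservoir race, the second-order first-hit estimate, the bounds on the final cost of covered clusters, and the input that beats $2B$.

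\subsection{How to read this paper}

Section~\ref{sec:race} studies the race, and Section~\ref{sec:lower} proves the lower bounds. Sections~\ref{sec:budget} and~\ref{sec:reduction} set up the upper bound and already give $R_{k,\Delta}\le2B+18$. Sections~\ref{sec:few}--\ref{sec:prop} treat the three regimes of $\Delta/k$, and Section~\ref{sec:final} assembles the results.

\section{The reservoir race}\label{sec:race}

In the race, a draw is fresh if it picks a light and wasted otherwise. A \emph{state} $(n,r)$ has $n$ lights and $r$ draws left, with $m=\Delta+n-r\ge0$. If the race starts at $(k-1,k-1+\Delta)$, then $m$ counts the wasted draws so far. With $U=U_{n,r}$, put
\[
u=\E\,U,\qquad \gamma=\E\frac U{\Delta+U},\qquad b=m\gamma,\qquad a=\frac{u-b}\Delta .
\]
We call $a$ the \emph{clock}. The pair $(a,b)$ equals $(0,n)$ if $r=0$, equals $(0,0)$ if $n=0$, and equals $(B_{n+1,\Delta}-1,\,0)$ if $m=0$. Superscripts $\wa$ and $\fr$ denote values at $(n,r-1)$ and $(n-1,r-1)$.

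\begin{lemma}[Clock identities]\label{lem:clock}
At every state with $n,r\ge1$ there are $c,\alpha,\pi\in[0,1]$ such that
\[
a-a^\wa=c,\qquad n(a-a^\fr)=\alpha,\qquad b^\wa-b=\pi=\alpha+2c\Delta,\qquad n(b-b^\fr)=c\Delta^2 .
\]
Moreover $0\le a\le n$ and $1-\alpha\le4/(1+a)$.
\end{lemma}

\begin{proof}
Conditioning on the next draw gives $\Delta(z^\wa-z)=n(z-z^\fr)$ for $z=u$ and $z=\gamma$. Also $u^\wa-u=\gamma^\wa$, because both sides are the probability that the last of the $r$ draws is fresh. With $\theta=\gamma^\wa-\gamma$, the four identities follow by substitution, for
\[
c=m\theta/\Delta,\qquad \alpha=\gamma^\wa-m\theta,\qquad \pi=\gamma^\wa+m\theta .
\]
Let $U'=U_{n,r-1}$ and $Z=U'/(\Delta+U')$, so that $\gamma^\wa=\E Z$. Conditioning on the last draw gives $\theta=\E[Z(1-Z)/(\Delta+U'-1);\,U'\ge1]$. Since $\Delta+U'-1\ge m$, we get $0\le m\theta\le\E[Z(1-Z)]$. Hence $c,\alpha,\pi\in[0,1]$ and
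\[
\alpha\ge\E Z^2\ge2\gamma^\wa-1\ge2\gamma-1 .
\]
The bounds $0\le a\le n$ follow by induction from $0\le a-a^\fr\le1$.

Along the race, $u$ is a martingale ending at $U$. Its one-step variance is $\Delta(\gamma^\wa)^2/n$. As $\gamma^\wa\le n/(\Delta+n)$, this is at most $\Delta\gamma^\wa/(\Delta+n)$, which is the expected increment of $b$. Since $b$ also ends at $U$, we obtain $\Var U\le u-b\le u$. The identity $\frac1x=\frac1{x_0}-\frac{x-x_0}{x_0^2}+\frac{(x-x_0)^2}{x_0^2x}$ now gives
\[
1-\gamma=\E\frac\Delta{\Delta+U}\le\frac\Delta{\Delta+u}+\frac{\Var U}{(\Delta+u)^2}\le\frac{\Delta+1}{\Delta+u}\le\frac2{1+a}.\qedhere
\]
\end{proof}

Next run the race from $(n,n+\Delta)$ in continuous time, each item being drawn at a rate equal to its weight. Let $\tau$ be the time of the last draw, and let $I$ indicate that this draw is fresh.

\begin{lemma}[Duration]\label{lem:time}
Let $B=B_{n+1,\Delta}$ and $w=W(n/(e\Delta))$. Then $\E\tau=B$ and $\E[I\tau]=B-1$. If $w$ is bounded below by a positive constant, then $\E(\tau-1-w)^2=O(1/(\Delta w))$, and hence $B=1+w+O((\Delta w)^{-1/2})$.
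\end{lemma}

\begin{proof}
Wasted draws occur at rate $\Delta$ and there are $\Delta+U$ of them, so $\E\tau=B$. Before time $\tau$, the drift of $b$ is $\Delta\gamma^\wa$, and $\gamma^\wa$ is the conditional mean of $I$. Since $b$ runs from $0$ to $U$, we get $\Delta\E[I\tau]=\E U$.

The event $\tau\le t$ has the probability of $Z_t\ge\Delta$, where $Z_t$ is the difference of independent $\mathrm{Poisson}(\Delta t)$ and $\mathrm{Bin}(n,e^{-t})$ variables. For $t=1+w+x$ we have $\E Z_t-\Delta=\Delta(x+w(1-e^{-x}))$. This has the sign of $x$, and its absolute value $D$ is at least $\Delta(|x|+\frac w2\min\{|x|,1\})$. Also $\Var Z_t\le\Delta(1+2w)+D$. By Bernstein's inequality, $\Pr[|\tau-1-w|>x]$ is at most $2e^{-\Omega(\Delta wx^2)}$ for $0\le x\le1$, and at most $2e^{-\Omega(\Delta(x+w))}$ for $x\ge1$. Integrating against $2x\,dx$ proves the claim.
\end{proof}

Two elementary bounds complement the lemma. A given light survives only if the reservoir is drawn $\Delta+1$ times before it, which has probability at most $1/e$. On the other hand, it survives each draw with probability at least $\Delta/(\Delta+1)$. Therefore
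\begin{equation}\label{eq:B}
B_{k,\Delta}\le1+\frac k{e\Delta},\qquad\text{and}\qquad B_{k,\Delta}\ge1+\frac{k-1}{e^2\Delta}\quad\text{if }k\le\Delta .
\end{equation}

\section{The reservoir input and an input that beats it}\label{sec:lower}

We use weighted points. This is harmless: weights can be approximated by rationals and scaled to multiplicities, and copies can then be separated slightly, as in~\cite[Lemma 3.1]{Red26}. The ratio changes arbitrarily little, because our inputs have more than $k+\Delta$ sites and so all sampling denominators are positive.

Let $e_1,\dots,e_N,f_0,\dots,f_n$ be orthonormal. The \emph{reservoir input} consists of the points $\sqrt{\Delta/(2N)}\,e_i$ and the lights $f_1,\dots,f_n$, all of weight $1$. The first $N$ points have one-center cost at most $\Delta/2$, and cost $\Delta(1-j/N)$ after $j\ge1$ hits. As $N\to\infty$, the first center falls among them with probability tending to $1$, and the later draws converge to the reservoir race. Taking $n=k-1$ recovers the bound $R_{k,\Delta}\ge2B_{k,\Delta}$ of~\cite{KN26}.

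To do better, we replace one light by a cluster of two nearby points. It is expensive enough to be hit early, and the first hit is slightly biased toward its lighter point.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Take $n=k-2$, and let $\tau,I,B=B_{k-1,\Delta}$ be as in Lemma~\ref{lem:time}. Asymptotic notation refers to $k/\Delta\to\infty$. Thus $B\to\infty$, $\Var\tau\to0$, and $\Delta/k=e^{-\Omega(B)}$.

\emph{A moment inequality.} Put $\iota=\E I$ and $\Theta=\E\tau+\frac12\E[I\tau^2]$. Conditioning on $I=1$ gives
\[
(B-1)^2\le\iota\,\E[I\tau^2]\le(B-1)^2+\Var\tau .
\]
There are $U+I$ lights before the last draw, so Jensen's inequality gives $1-\iota\ge1/(B+1)$. Hence, for large $k/\Delta$,
\begin{equation}\label{eq:Theta}
B^2-2\iota\Theta\ge2(1-\iota)B-1-\Var\tau\ge\tfrac12,\qquad \tfrac12B^2\le\Theta\le B^2 .
\end{equation}

\emph{The input.} For a small absolute constant $c_2>0$, set $\rho=c_2/B^2$ and $\beta=\rho B/\Theta$. Add to the reservoir input a core $f_0$ of weight $\beta/\rho^2$ and an outlier $(1+\rho)f_0$ of weight $\beta$. Then $\OPT\le\Delta/2+\rho^2\beta$.

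In the limit $N\to\infty$, and in continuous time, this pair evolves independently of the race. It is first hit at a time $T_1$ that is exponential with rate $v=\beta/\rho^2+\beta(1+\rho)^2$, and $B/c_2\le v\le3B/c_2$. Its remaining cost $J$ is $\beta$ with probability $p=\beta(1+\rho)^2/v$, and is $\rho^2\beta$ otherwise. The second hit comes at time $T_2$, after a further exponential wait of rate $J$.

\emph{The cost.} There are $n+\Delta+1$ draws. The final cost minus $\Delta+U$ equals $I$ if $T_2<\tau$, equals $J$ if $T_1<\tau<T_2$, and is at least $-1$ if $\tau<T_1$. Given $J=j$, put $\lambda=v/(v-j)$. Then
\[
\Pr[T_2>t]\le\lambda e^{-jt},\qquad \Pr[T_1<t<T_2]=\lambda(e^{-jt}-e^{-vt}).
\]
Using $1-x\le e^{-x}\le1-x+x^2/2$, the conditional mean of the difference is at least
\[
\iota+\lambda\,\E[(j-I)e^{-j\tau}]-2\,\E e^{-v\tau}\ge\lambda j\,(B-j\Theta-\iota/v)-2^{1-v}.
\]
Here $\E e^{-v\tau}\le(1+v/(n+\Delta))^{-(n+\Delta)}\le2^{-v}$, since each of the $n+\Delta$ waits in the race has rate at most $n+\Delta$, and $v\le n+\Delta$.

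Now average over $J$. We have $\lambda\ge1$, $p\beta=(1-p)(1+\rho)^2\rho^2\beta$, $p=O(\rho^2)$, and $1/v\le\rho\Theta/B$. The expected final cost is therefore at least
\[
\Delta B+\rho^2\beta\Bigl[2B+\frac\rho B\,(B^2-2\iota\Theta)-O(\rho^2B)\Bigr]-2^{1-v}.
\]
By~\eqref{eq:Theta}, the bracket is at least $2B+\rho/(4B)$ if $c_2$ is small. Since $\rho^3\beta/B\ge c_2^4B^{-10}$, dividing by $\Delta/2+\rho^2\beta$ gives $R_{k,\Delta}\ge2B+\Omega(B^{-10}/\Delta)$. Finally, Lemma~\ref{lem:clock} gives $0\le B_{k,\Delta}-B\le1/(k-1)=o(B^{-10}/\Delta)$.
\end{proof}

\section{Budgets for one cluster}\label{sec:budget}

Let $P$ be a cluster with optimal one-center cost $\phi>0$. In \emph{normalized coordinates} the uniform measure $\mu$ on $P$ has mean $0$ and $\E_\mu\|y\|^2=1$, and all costs are measured in units of $\phi$. Let $q(y)$ be the squared distance from $y$ to the current centers, and let $v=\E_\mu q$ be the cost of $P$. A subscript $y$ denotes a value after adding the center $y$. The function $\sqrt q$ is $1$-Lipschitz, and a single center $y$ has cost $1+\|y\|^2$. We use two known bounds, valid for every nonempty set of centers~\cite{MRS20}, \cite[Theorem 6.4]{Red26}:
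\begin{equation}\label{eq:hit}
\E_\mu[q(y)v_y]\le5v,\qquad \E_\mu[q(y)v_y]\le v+\tfrac12v^2 .
\end{equation}

A point is \emph{inside} if $\|y\|\le1$ and \emph{outside} otherwise. The functions $\delta(y)=(1-\|y\|^2)_+$ and $\eta(y)=(\|y\|^2-1)_+$ have a common mean $\bar\eta$. Put
\[
\xi=(v-2)_+,\qquad g=\E_\mu[\delta q],\qquad M(y)=\E_{z\sim\mu}\bigl[\delta(z)\|y-z\|^2\bigr].
\]
Inside points have total cost at least $g$, and a hit at one of them removes the excess $\xi$. If an outside point $y$ is the only center, then $(\xi,g)=(\eta(y),M(y))$. Minkowski's inequality for the measure $\delta\,d\mu$ gives
\begin{equation}\label{eq:mink}
\bar\eta\,q(y)\le\bigl(\sqrt g+\sqrt{M(y)}\bigr)^2 .
\end{equation}

\begin{lemma}[Capped budgets]\label{lem:budget}
Let $x,\ell,z>0$, and let $D$ be a function on $[0,\infty)$ with $0\le D'\le1/\ell$ and $D(t)\ge1/x+t/z$. Put
\[
\Pi=x\min\{v,2\}+\min\{\ell,\ \xi/D(g)\}.
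\]
Then adding centers never increases $\Pi$, and $\E_\mu[q(y)\Pi_y]\le2xv+z$.
\end{lemma}

\begin{proof}
If $v$ drops by $t$, then $g$ drops by at most $t$. So for $0\le\Gamma\le\ell$, adding centers cannot increase $v-2-\Gamma D(g)$. This gives monotonicity.

Comparing with the single center $y$, we get $\Pi_y\le2x-x\delta(y)+\eta(y)/D(M(y))$. If $\bar\eta=0$ we are done. Otherwise~\eqref{eq:mink} and Cauchy--Schwarz give $\bar\eta\,q(y)/D(M(y))\le xg+z$. Hence $\E_\mu[q\Pi_y]\le2xv-xg+(xg+z)$.
\end{proof}

For a clock $a\ge0$ and a price $L\ge0$, our main budget is
\[
\chi(a,L)=a\min\{v,2\}+\min\{L,\ \xi f(g)\},\qquad f(g)=\frac Lg\bigl(1-e^{-ag/L}\bigr),
\]
with $f=0$ if $L=0$, and otherwise $f(0)=a$. It is nondecreasing and jointly concave in $(a,L)$, and $\chi\le av$.

Let $a,L>0$ and $t=ag/L$. Then $a/f=t+t/(e^t-1)=\frac t2+\frac t2\coth\frac t2$, whose derivative in $t$ lies in $[0,1]$. From $\sinh s\le se^{s^2/6}$ we get $\frac t2\coth\frac t2\ge\sqrt{1+t^2/6}$. So Cauchy--Schwarz gives
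\begin{equation}\label{eq:f}
\frac1{f(g)}\ge\frac{1-\zeta^2}a+\Bigl(\frac12+\frac\zeta3\Bigr)\frac gL\qquad(0\le\zeta\le1).
\end{equation}
Taking $\zeta=0$, Lemma~\ref{lem:budget} applies with $D=1/f$. Thus adding centers never increases $\chi$, and
\begin{equation}\label{eq:open}
\E_\mu[q(y)\chi_y(a,L)]\le2av+2L .
\end{equation}
Both statements are immediate if $aL=0$.

The \emph{slope} $h\in[0,v]$ is the derivative in $a$ of the active branch of $\chi$. Explicitly, $h=v$ if $v\le2$, $h=2$ if $v>2$ and $\xi f\ge L$, and $h=2+\xi e^{-ag/L}$ otherwise.

\begin{lemma}[Repair]\label{lem:repair}
For $L>0$ and $0\le c\le a$,
\[
\E_\mu\Bigl[q(y)\bigl(\chi_y(a-c,L)-\chi(a,L)+ch+c(v_y-v)\bigr)\Bigr]\le-L(v-h).
\]
\end{lemma}

\begin{proof}
By monotonicity and concavity, the inner bracket is nonpositive for every $y$. This settles $v\le2$. If $v>2$ and $\xi f\ge L$, then~\eqref{eq:open} bounds the left side by $2(a-c)v+2L-v(2a+L)+2cv=-L(v-2)$. In the remaining case, the bracket at an inside point is at most $-\xi f+c\xi e^{-ag/L}-c\xi\le-\xi f$. The left side is then at most $-g\xi f=-L(v-h)$.
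\end{proof}

\section{From one cluster to the whole input}\label{sec:reduction}

Fix an optimal partition into $k$ clusters, and write $B=B_{k,\Delta}$. A cluster is \emph{covered} once it contains a center. If $n$ clusters are uncovered and $r$ draws remain, we read $a,b,c,\alpha,\pi$ from the state $(n,r)$ of the race. The clock $a$ starts at $B-1$ and never increases.

\begin{theorem}[Reduction to the first hit]\label{thm:reduction}
Let $S$ be an affine function with slope $S'\ge0$ and $S(a)\ge2+2a$ on $[0,B-1]$. Suppose that at every reachable state with $n,r\ge1$, every normalized cluster, nonempty center set and $L>0$ satisfy
\begin{equation}\label{eq:need}
\E_\mu\bigl[q(y)\bigl(v_y+\chi_y(a^\fr,L^+)\bigr)\bigr]\le S(a^\fr)\,v+\alpha S'L,
\end{equation}
where $L^+=nL/(n-1)$ for $n\ge2$ and $L^+=0$ for $n=1$. Then $R_{k,\Delta}\le S(B-1)$.
\end{theorem}

\begin{proof}
Return to the original units, and set $\chi_P=h_P=0$ for covered clusters with $\phi_P=0$. Let $L$ be the average cost of the uncovered clusters ($L=0$ if $n=0$), and let $V$ be the total cost of the covered ones. Define
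\[
\Psi=bL+\sum_{P\text{ covered}}\bigl(v_P+\chi_P(a,L)\bigr)+\sum_{P\text{ uncovered}}S(a)\phi_P .
\]
At the end $b=n$, so $\Psi\ge\Phi_{k+\Delta}$. At the start $b=0$, and the first center is uniform in its cluster $P$. That cluster contributes at most $Bv_P$, which has conditional mean $2B\phi_P$. So initially $\E\Psi\le S(B-1)\OPT$, and it suffices to show that $\Psi$ is a supermartingale.

If $L=0$, no term can increase. Let $L>0$, and weight each possible draw by its cost. Wasted draws have total weight $V$ and do not increase $L$. A fresh draw in $P$ leaves a price at most $L_P=(nL-v_P)/(n-1)\le L^+$, with $L_P=0$ if $n=1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:size}
\sum_{P\text{ uncovered}}v_P(L_P-L)\le0 .
\end{equation}
By Lemma~\ref{lem:clock}, the weighted change of $bL$ is thus at most $\pi LV-c\Delta^2L^2$, and the weighted decrease of the clock is $cV+\alpha L$.

Consider a covered cluster $P$. For draws outside $P$, use monotonicity and the tangent plane of $\chi_P$ at $(a,L)$; the terms from the change in $L$ have nonpositive sum by~\eqref{eq:size}. For draws in $P$, use Lemma~\ref{lem:repair} and $c\le1$. The weighted change of $v_P+\chi_P$ is at most
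\[
-(cV+\alpha L)h_P-L(v_P-h_P).
\]
For an uncovered cluster $P$, hypothesis~\eqref{eq:need} bounds the weighted change of its term by $-(cV+\alpha L)S'\phi_P+\alpha LS'\phi_P\le0$.

Let $V_0\in[0,V]$ be the sum of $h_P$ over covered clusters. Using $\pi\le1$ and $\pi-\alpha=2c\Delta$, the total weighted change is at most
\begin{align*}
\pi LV-c\Delta^2L^2-(cV+\alpha L)V_0-L(V-V_0)&\le(\pi-\alpha)LV_0-c\Delta^2L^2-cV_0^2\\
&=-c\,(V_0-\Delta L)^2\le0.\qedhere
\end{align*}
\end{proof}

\begin{corollary}[Warm-up]\label{cor:warm}
For all $k,\Delta\ge1$, $R_{k,\Delta}\le2B+18$.
\end{corollary}

\begin{proof}
By~\eqref{eq:hit} and~\eqref{eq:open}, the left side of~\eqref{eq:need} is at most $5v+\min\{5a^\fr v,\ 2a^\fr v+2L^+\}$. Average the two options with weights $1-\lambda$ and $\lambda=\alpha(n-1)/n$. Lemma~\ref{lem:clock} gives $a^\fr(1-\lambda)\le a(1-\alpha)+a/n\le5$. So~\eqref{eq:need} holds with $S(a)=2a+20$.
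\end{proof}

\section{The regime of few extra centers, $\Delta\ll k$}\label{sec:few}

The next lemma sharpens~\eqref{eq:open} in two ways. It includes the cost $v_y$ at the ideal value $2$, and it lowers the coefficient of $L$ at a cost that is only quadratic.

\begin{lemma}[Second-order first hit]\label{lem:sharp}
Let $a\ge140$, $L>0$, $0\le\eps\le\frac17$ and $\zeta=\eps+20/a$. Then
\[
\E_\mu\bigl[q(y)\bigl(v_y+\chi_y(a,L)\bigr)\bigr]\le\Bigl(2+2a+\frac43a\zeta^2+\frac{200}a\Bigr)v+(2-\eps)L .
\]
\end{lemma}

\begin{proof}
If $v\le2$ or $\bar\eta=0$, then every $v_y\le2$ and the claim is clear. Otherwise put $A=1+a$ and $\upsilon=\sqrt{g/\bar\eta}$. Some inside point has $q\le\upsilon^2$, so some center has norm at most $1+\upsilon$. Hence
\begin{equation}\label{eq:ups}
2<v\le1+(1+\upsilon)^2,
\end{equation}
and $g>0$. Write $F(y)=f(M(y))$. As in Lemma~\ref{lem:budget}, the left side of the claim is at most
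\begin{equation}\label{eq:split}
2Av-Ag+\E_\mu[q\,\xi_y]+\E_\mu[q\,\eta F],\qquad\text{where }\xi_y\le\min\{\eta(y),v-2\}.
\end{equation}

\emph{Two scalar bounds.} For an outside point $y$, put $\varrho=\sqrt{M(y)/g}$ and $\lambda=L/g$. Then $q(y)\le\upsilon^2(1+\varrho)^2$ by~\eqref{eq:mink}, and $M(y)/L=\varrho^2/\lambda$. We claim that
\begin{align}
(1+\varrho)^2F&\le a+\tfrac43a\zeta^2+(2-\zeta)\lambda,\label{eq:s1}\\
\min\{(1+\varrho)^2,A\}+(1+\varrho)^2F&\le A+\tfrac43a\zeta^2+(2-\eps)\lambda.\label{eq:s2}
\end{align}
By~\eqref{eq:f} and Cauchy--Schwarz, $(1+\varrho)^2F\le a/(1-\zeta^2)+\lambda/(\frac12+\frac\zeta3)$. This gives~\eqref{eq:s1}, since $\zeta\le\frac12$.

If $\varrho\ge3$, then $F\le\lambda/\varrho^2$ gives $(1+\varrho)^2F\le\frac{16}9\lambda$, and~\eqref{eq:s2} follows. Let $\varrho<3$, so that $(1+\varrho)^2\le1+5\varrho$. If $\varrho a\le4\lambda$, then $5\varrho\le(\zeta-\eps)\lambda$ and~\eqref{eq:s1} implies~\eqref{eq:s2}. If $\varrho a>4\lambda$, then~\eqref{eq:f} with parameter $0$ gives
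\[
(1+\varrho)^2F\le a+2\lambda-\frac{(\varrho a-2\lambda)^2}{2\lambda+a\varrho^2}\le a+2\lambda-\frac{\varrho a}{14}.
\]
Each of $5\varrho$ and $\eps\lambda$ is at most $\varrho a/28$, so~\eqref{eq:s2} holds again.

\emph{Case $A\upsilon^2\ge4v$.} Minkowski's inequality for $\mu$ gives $q(y)\le4\max\{v,2+\eta(y)\}$. Together with the bound on $\xi_y$, this yields $q(y)\xi_y\le4v\eta(y)$. Therefore $q(y)\xi_y\le\eta(y)\upsilon^2\min\{(1+\varrho)^2,A\}$. Multiply~\eqref{eq:s2} by $\eta(y)\upsilon^2$, whose mean is $g$, and integrate. The last two terms of~\eqref{eq:split} total at most $g(A+\frac43a\zeta^2)+(2-\eps)L$. Since $g\le v$, the claim follows.

\emph{Case $A\upsilon^2<4v$.} Integrating~\eqref{eq:s1} in the same way, it remains to show that $\E_\mu[q\,\xi_y]\le200v/a$. From~\eqref{eq:ups} we get $v\le3+2\upsilon^2\le3+8v/141$, and hence $\upsilon<0.31$.

Put $t=\sqrt2\,\upsilon$ and $G=\{z:\delta(z)>0,\ q(z)\le t^2\}$. Markov's inequality gives $\E_\mu[\delta\mathbf 1_G]\ge\bar\eta/2$. Every $z\in G$ satisfies $2<v\le1+(\|z\|+t)^2$. It follows that $v-2\le2t+t^2$ and $\delta(z)\le2t$, so $\mu(G)\ge\bar\eta/(4t)$. For $z\in G$ we also have $\|y-z\|^2-q(z)\ge q(y)/2-2t^2$. Thus $\xi_y>0$ implies
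\[
\eta(y)>2+\eta(y)-v_y=\E_{z\sim\mu}\bigl(\|y-z\|^2-q(z)\bigr)_+\ge\mu(G)\bigl(q(y)/2-2t^2\bigr),
\]
and so $q(y)\le4t^2+8t\,\eta(y)/\bar\eta$. We conclude that
\[
\E_\mu[q\,\xi_y]\le(2t+t^2)(4t^2+8t)=16\upsilon^2(\sqrt2+\upsilon)^2\le48\upsilon^2\le192v/A.\qedhere
\]
\end{proof}

\begin{theorem}[Few extra centers]\label{thm:few}
If $a_0=B-1\ge7000$, then $R_{k,\Delta}\le2B+10^6/a_0$.
\end{theorem}

\begin{proof}
We verify~\eqref{eq:need} for $S(x)=2+2x+500(1-x/a_0)+10^6/a_0$. Write $x=a^\fr\le a_0$. If $x<140$, then~\eqref{eq:hit} bounds the left side by $5(1+x)v\le S(x)v$.

Otherwise apply Lemma~\ref{lem:sharp} at $(x,L^+)$ with $\eps=500/a_0+10/x\le\frac17$. By Lemma~\ref{lem:clock}, $L^+\le(1+1/x)L$ and $\alpha\ge1-4/x$. So
\[
(2-\eps)L^+\le(2-500/a_0-8/x)L\le\alpha S'L .
\]
The error in the coefficient of $v$ is
\[
\frac43x\Bigl(\frac{500}{a_0}+\frac{30}x\Bigr)^2+\frac{200}x\le\frac{7\cdot10^5}{a_0}+\frac{2600}x .
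\]
The last term is at most $5200/a_0$ if $x\ge a_0/2$, and at most $19\le500(1-x/a_0)$ otherwise. Hence the error is at most $S(x)-2-2x$.
\end{proof}

\section{The regime of many extra centers, $\Delta\gg k$}\label{sec:many}

Here we follow the excesses $\xi_P=(v_P-2\phi_P)_+$ directly. For a normalized cluster with $v>2$, convexity gives $\xi_y\le\xi v_y/v$. The second bound in~\eqref{eq:hit} then gives $\E_\mu[q(\xi_y-\xi)]\le-\xi^2/2$. In the original units, with $q(y)$ the cost of $y$, this reads
\begin{equation}\label{eq:decay}
\sum_{y\in P}q(y)\,(\xi_{P,y}-\xi_P)\le-\tfrac12\xi_P^2 .
\end{equation}
The inequality is trivial when $\phi_P=0$ or $\xi_P=0$.

\begin{theorem}[Many extra centers]\label{thm:many}
For all $k,\Delta\ge1$, $R_{k,\Delta}\le2+7k/\Delta$.
\end{theorem}

\begin{proof}
For $\Delta\le k$ this follows from~\eqref{eq:KN} and~\eqref{eq:B}. Let $\Delta>k$ and scale so that $\OPT=1$. Let $\Xi_j$ be the total excess with $j$ centers, and put $x_j=\E\,\Xi_j$. We have $\Phi_j\le2+\Xi_j$ and $\sum_P\xi_P^2\ge\Xi_j^2/k$. So~\eqref{eq:decay} and Jensen's inequality give
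\[
x_{j+1}\le x_j-\frac{x_j^2}{2k(2+x_j)} .
\]
We may assume $x=x_{k+\Delta}>0$. The function $F(z)=2/z-\ln z$ is convex, with derivative $-(2+z)/z^2$. Hence $F(x_{j+1})\ge F(x_j)+1/(2k)$. By~\eqref{eq:KN} and~\eqref{eq:B}, $x_{2k}\le3.6$, and $F(3.6)>-\frac34$. Using $-\ln x\le\frac3{2x}-1-\ln\frac32$, we obtain
\[
\frac\Delta{2k}-\frac54\le F(x)\le\frac7{2x}-\frac54 .
\]
Thus $x\le7k/\Delta$.
\end{proof}

\section{The proportional regime, $\Delta=\Theta(k)$}\label{sec:prop}

In this section $k\to\infty$ and $\Delta/k$ stays in a fixed compact subset of $(0,\infty)$. All estimates are uniform over inputs. Scale so that $\OPT=k$, and put $w=W(k/(e\Delta))$, so that $ke^{-w-1}=w\Delta$.

Place the first center at time $0$, and afterward draw each point at a rate equal to its cost, with no limit on the number of draws. Let $N(t)$ be the number of centers and $\Phi(t)$ the cost at time $t$. By~\eqref{eq:hit}, $\E[v_P(t);\,P\text{ covered}]\le5\phi_P$. So the expected number of wasted draws by time $t$ is at most $5tk$.

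\subsection{Three budgets with a deadline}

Fix a deadline $t>0$ and a cluster $P$. A function $\psi(s,C)$ of the remaining time $s$ and the centers is \emph{admissible} if it is Lipschitz in $s$, does not increase when a center outside $P$ is added, and satisfies
\[
\mathcal L\psi:=\sum_{y\in P}q(y)(\psi_y-\psi)\le\partial_s\psi\qquad\text{for almost every }s .
\]

\begin{lemma}[Deadline budgets]\label{lem:deadline}
There are admissible functions $\psi_1,\psi_2\ge0$ and $\psi_3\ge-w$ with the following values.
\[
\begin{array}{@{}lccc@{}}
\toprule
&\psi_1&\psi_2&\psi_3\\
\midrule
s=0,\ P\text{ covered}&|C\cap P|-1&v&0\\
s=0,\ P\text{ uncovered}&0&0&tv-w\\
s=t,\ P\text{ uncovered}&2\phi t&\le\frac{13}5\phi&\le e^{-w-1}\\
\bottomrule
\end{array}
\]
A draw changes $\psi_1$ by at most $2\phi t+2$.
\end{lemma}

\begin{proof}
If $\phi=0$, take $\psi_1=\psi_2=0$. Otherwise, in defining these two functions, measure cost in units of $\phi$ and time in units of $1/\phi$.

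\emph{Repeat hits.} Let $\psi_1=2s$ while $P$ is uncovered, and $\psi_1=|C\cap P|-1+\chi(s,1)$ afterward. Admissibility is~\eqref{eq:open} in the first case and Lemma~\ref{lem:repair} with $c=0$ in the second.

\emph{Covered cost.} For covered $P$, let
\[
\psi_2=\min\{v,2\}+\min\Bigl\{\frac1s,\ \frac\xi{1+gs}\Bigr\}.
\]
Lemma~\ref{lem:budget}, with $x=1$ and $\ell=z=1/s$, gives monotonicity and $\E_\mu[q\psi_{2,y}]\le2v+1/s$. If the branch $1/s$ is active, then $v-1\ge\xi\ge1/s$, so $\mathcal L\psi_2\le(1-v)/s\le-1/s^2$. Otherwise the inside hits give $\mathcal L\psi_2\le-g\xi/(1+gs)\le\partial_s\psi_2$.

For uncovered $P$, let $\psi_2=\sigma(vs)$, where
\[
\sigma(0)=0,\qquad \sigma'(x)+\sigma(x)=2+\min\bigl\{3,\max\{1/x,\tfrac35\}\bigr\}.
\]
By~\eqref{eq:hit}, $\E_\mu[q\psi_{2,y}]\le\min\{5v,\,2v+1/s\}\le v(\sigma'+\sigma)(vs)$, which is the required inequality. Solving the equation gives
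\[
e^{5/3}\bigl(\sigma(\tfrac53)-2\bigr)=3e^{1/3}-5+\ln5+\sum_{j\ge1}\frac{5^j-1}{3^j\,j\,j!}<3.16<\tfrac35e^{5/3}.
\]
The right side of the equation is at least $\frac{13}5$, with equality for $x\ge\frac53$. So if $\sigma$ reached $\frac{13}5$ before $x=\frac53$ it could not fall back, and it cannot reach that value later. Hence $\sigma<\frac{13}5$ everywhere and $\sigma$ is increasing. This gives monotonicity under added centers.

\emph{Uncovered cost.} In the original units, let $\psi_3=\max_{0\le p\le v}(tp-w)e^{-ps}$ while $P$ is uncovered, and $\psi_3=0$ afterward. For uncovered $P$ and the maximizer $p$, we have $\partial_s\psi_3=-p\psi_3$ and $\mathcal L\psi_3=-v\psi_3$. Either $p=v$ or $\psi_3>0$, so $\psi_3$ is admissible. Finally, $(x-w)e^{-x}\le e^{-w-1}$ for all $x$.
\end{proof}

\subsection{From a deadline to a number of draws}

\begin{lemma}[Concentration]\label{lem:conc}
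For fixed $t>0$, with probability $1-o(1)$,
\begin{equation}\label{eq:conc}
t\,\Phi(t)\le\bigl(\tfrac{13}5+2w\bigr)tk+w\bigl(k+\Delta-N(t)\bigr)+o(k).
\end{equation}
\end{lemma}

\begin{proof}
We bound the sum over clusters of $Y_P=tv_P(t)+w|C(t)\cap P|$. Let $K=k^{1/3}$. Call $P$ \emph{large} if $\phi_P>K$ or if $P$ contains the first center, and \emph{small} otherwise.

\emph{Small clusters.} While $v_P>10K$, each hit brings $v_P$ to at most $10K$ with probability at least $\frac12$, by~\eqref{eq:hit}. So with probability at least $1-ke^{-5Kt}$, every small cluster has $v_P(t)\le10K$. On this event $Y_P$ is the final value of the admissible function
\[
\psi=w+w\psi_1+\min\{t\psi_2+\psi_3,\ 10Kt\}.
\]
Its initial value is at most $(\frac{13}5+2w)t\phi_P+w+e^{-w-1}$. By admissibility, its total increase is at most the compensated sum of its jumps at draws in $P$. Summed over small clusters, these compensated sums form a martingale with at most one jump per draw, of size $O(K)$. Its variance is $O(K^2\E N(t))=O(k^{5/3})$, so it is $o(k)$ with probability $1-o(1)$.

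\emph{Large clusters.} There are at most $k^{2/3}+1$ of them. By~\eqref{eq:decay}, $\frac d{ds}\E\xi_P(s)\le-\frac12(\E\xi_P(s))^2$ at time $s$, so $\E\xi_P(s)\le2/s$. Repeat hits in $P$ occur at rate at most $2\phi_P+\xi_P\mathbf 1\{P\text{ covered}\}$. The integral of the second term has mean at most $\int_0^t\min\{5k,2/s\}\,ds=O(\ln k)$. The total number of repeat hits differs from its integrated rate by a martingale of variance $O(k)$. Hence, with probability $1-o(1)$, the large clusters contribute at most $(2+2w)t\sum_{P\text{ large}}\phi_P+o(k)$.

Adding the two bounds and using $k(w+e^{-w-1})=w(k+\Delta)$ proves~\eqref{eq:conc}.
\end{proof}

\begin{theorem}[Proportional regime]\label{thm:prop}
In the setting of this section, $R_{k,\Delta}\le2B_{k,\Delta}+\frac35+o(1)$.
\end{theorem}

\begin{proof}
\emph{A tail bound.} For $z>6$, call a cluster good if $v_P\le z\phi_P$; a good cluster stays good. While the total cost exceeds $z^2\OPT$, each draw creates a new good cluster with probability at least $1-6/z$, by~\eqref{eq:hit}. If $\Phi_{k+\Delta}>z^2\OPT$, then fewer than $k$ clusters are good, so at least $\Delta$ draws failed. This has probability at most $2^{k+\Delta}(6/z)^\Delta=(O(1)/z)^\Delta$. Therefore $\E\,\Phi_{k+\Delta}^2=O(k^2)$.

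\emph{The typical cost.} Fix a small $\eps>0$. Let $t_j=\eps(1+\eps)^j$ for $0\le j\le J$, where $J$ is the first index with $t_J\ge1/\eps$. Let $\tau$ be the arrival time of center number $k+\Delta$. At least $\Delta$ draws are wasted by then, so $\Pr[\tau\le t_0]=O(\eps)$ by Markov's inequality.

With probability $1-o(1)$, inequality~\eqref{eq:conc} holds at every $t_j$. Given the past, $N(t_{j+1})-N(t_j)$ is dominated by a Poisson variable of mean $\eps t_j\Phi(t_j)$, and this mean is $O(k)$ when~\eqref{eq:conc} holds. So we may also assume that each such increment is at most $\eps t_j\Phi(t_j)+o(k)$.

If $\tau>t_0$, let $t_j$ be the last grid time before $\tau$. Then $k+\Delta-N(t_j)$ is at most $\eps t_j\Phi(t_j)+o(k)$ if $j<J$, and at most $\eps t_j(k+\Delta)$ if $j=J$. In both cases~\eqref{eq:conc} gives
\[
\Phi_{k+\Delta}\le\Phi(t_j)\le\bigl(\tfrac{13}5+2w+O(\eps)+o(1)\bigr)k .
\]
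By Cauchy--Schwarz, the exceptional events contribute $(O(\sqrt\eps)+o(1))k$ to the expectation. Let $k\to\infty$ and then $\eps\to0$. Lemma~\ref{lem:time} gives $B_{k,\Delta}=1+w+o(1)$, which completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in~(a) comes from the reservoir input of Section~\ref{sec:lower}. The upper bound combines Corollary~\ref{cor:warm} with Theorem~\ref{thm:few}. Part~(b) is Theorem~\ref{thm:many}.

For~(c), Lemma~\ref{lem:time} shows that $C_0/B\le\frac35$ once $k/\Delta$ exceeds an absolute constant, so~(a) covers that range. Part~(b) covers $\Delta\ge12k$. In the remaining range $\Delta/k$ lies in a fixed compact subset of $(0,\infty)$ and $k\to\infty$, so Theorem~\ref{thm:prop} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
As $x\to\infty$ we have $W(x)=\ln x-\ln\ln x+o(1)$. Lemma~\ref{lem:time} therefore gives $B_{k,\Delta}=\ln(k/\Delta)-\ln\ln(k/\Delta)+o(1)$ as $k/\Delta\to\infty$, and the first claim follows from~(a). The second follows from~(b), the lower bound in~(a), and~\eqref{eq:B}.
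\end{proof}

\end{document}
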